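\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\N{{\mathbb N}}
\def\Sy{{\mathfrak S}}
\def\si{{\mathfrak S}_{\mathbb N}}
\def\sn{{\mathfrak S}_n}
\def\A{{\mathfrak A}}
\def\B{{\mathfrak B}}
\def\la{\lambda}
\def\Ind{\operatorname{Ind}}
\def\Tr{\operatorname{Tr}}
\def\Prob{\operatorname{Prob}}
\def\Pl{\operatorname{Pl}}

\title{Induction from Young subgroups of the infinite symmetric group:
short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short direct proof of the result of Tsilevich and Vershik on the
type of a representation of the infinite symmetric group induced from a Young
subgroup. A partition with finitely many finite blocks gives a finite sum of
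irreducible representations. A partition with infinitely many blocks of the
same finite size gives a representation of type~II. In the second case we
remove a hypothesis and show that the representation is always a factor; this
corrects the original factoriality criterion, one half of which is false.
The type is found without describing the commutant. We also obtain, in a few
lines each, the spectral measures for two-block and for finite Young subgroups.
\end{abstract}

\tableofcontents

\section{Introduction}

Every partition $\Pi$ of the set $\N$ of positive integers determines a Young
subgroup of the group $\si$ of finitary permutations. Inducing the identity
representation of this subgroup, one obtains a unitary representation $I_\Pi$
of $\si$. For finite symmetric groups, such representations are decomposed by
Young's rule. For $\si$, one must first ask what their von Neumann type is.

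The main result of Tsilevich and Vershik \cite[Theorems 1--3]{TV} answers this
question in two cases. If $\Pi$ is {\it large}, that is, has only finitely many
finite blocks, then $I_\Pi$ is a finite sum of irreducible representations,
with Kostka numbers as multiplicities. The other partitions are called
{\it small}. For them, $I_\Pi$ is shown in \cite{TV} to be of type~II provided
that some finite size occurs infinitely often and only finitely many finite
blocks have a size that occurs finitely often.

We reprove both parts, the second one without the last hypothesis. One clause
has to be corrected. According to \cite[Theorem~3(b),(c)]{TV}, the center in
the type~II case is sometimes nontrivial. In fact {\it it is always trivial}.
A counterexample to that clause, independent of our proof, is given in
Sec.~\ref{sec:example}. All other assertions of the three theorems are proved
below.

The argument of \cite{TV} starts from the fact, quoted from Mackey's theory,
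that the commutant is generated by double coset operators. It then computes the
commensurator of the Young subgroup and, in the type~II case, writes the
commutant as a possibly infinite tensor product. We need none of these steps.
An intertwining operator is determined by its value on the cyclic vector, and
this value is a square-summable function on a set of words. For a large
partition, the function lives on a fixed finite set, which gives type~I. If
some finite size occurs infinitely often, we commute a central operator with
the operator that exchanges two letters, one of them taken from a remote block.
The resulting identity~(\ref{key}) shows that the central operator is scalar.
The trace needed for type~II is a limit of normalized matrix traces.

Several ingredients come from earlier work. Lemma~\ref{l:support} is Mackey's
observation that an invariant square-summable function vanishes on infinite
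orbits \cite{Mackey}, so in the type~I case we only cut the classical argument
down to the part that is needed. The irreducibility criterion is due to Binder
\cite{Binder1}, who also studied induced factor representations of general
discrete groups \cite{Binder3}. The trace in Lemma~\ref{l:trace} is the
familiar trace on a Hecke algebra. Our proof of factoriality is modeled on that
of Murray and von Neumann for groups with infinite conjugacy classes
\cite{MvN}. The closest result known to us is Morando's extension of their
argument to Hecke von Neumann algebras \cite[Sec.~1.3]{Morando}. It uses
conjugation by the normalizer of the subgroup, which does not suffice here (see
Remark~1 in Sec.~\ref{sec:II}). The main new step is to use exchange operators
instead.

Section~\ref{sec:not} sets up the notation. Sections~\ref{sec:I}
and~\ref{sec:II} treat types~I and~II, respectively, and contain the whole
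proof of the main result. Section~\ref{sec:spectral} is a complement, in which
we derive the two spectral formulas of \cite{TV}. Statements of \cite{TV} are
cited according to the arXiv version.

\section{Young subgroups and words}
\label{sec:not}

Let $\Pi=(A_1,A_2,\ldots)$ be a partition of $\N$. We write $\Sy_E$ for the
group of finitary permutations of a set $E$, and $\Sy_\Pi$ for the subgroup of
$\si$ preserving each block of $\Pi$. Encode $\Pi$ by the infinite word
$\xi=\xi_1\xi_2\ldots$ in which $\xi_i=a$ for $i\in A_a$. The group $\si$ acts
on words by permuting positions, and the stabilizer of $\xi$ is $\Sy_\Pi$. Thus
$I_\Pi=\Ind_{\Sy_\Pi}^{\si}1$ is the permutation representation in $l^2(X)$,
where $X=\si\xi$. We identify words with the corresponding basis vectors.

Let $\A$ be the von Neumann algebra generated by $I_\Pi$, and let $\A'$ be its
commutant. {\it An operator $T\in\A'$ is determined by the vector $T\xi$},
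since $Tg\xi=gT\xi$ for all $g\in\si$.

\begin{definition}
A word $x\in X$ {\em disturbs} a block if it differs from $\xi$ at some
position of this block.
\end{definition}

Every $x\in X$ is a rearrangement of finitely many letters of $\xi$. Hence $x$
disturbs only finitely many blocks and contains each letter $a$ exactly $|A_a|$
times. For the same reason, if $x$ agrees with $\xi$ outside a finite set $E$,
then $x\in\Sy_E\xi$.

\begin{definition}
For two distinct finite blocks $A_a$ and $A_b$, the {\em exchange operator}
$R_{ab}$ is given by
$$
R_{ab}\,x=\sum_{i,j:\ x_i=a,\ x_j=b}(i\,j)\,x,\qquad x\in X.
$$
\end{definition}

This is the adjacency operator of an undirected $\si$-invariant graph on $X$ of
constant degree $|A_a||A_b|$. So $R_{ab}$ is bounded, self-adjoint, and belongs
to $\A'$. Each word occurring in $R_{ab}\xi$ disturbs exactly the blocks $A_a$
and $A_b$. Therefore, {\it the identity and the operators $R_{ab}$, $a<b$, are
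linearly independent}.

We use three textbook facts about factors (see \cite{Dixmier}).
\begin{itemize}
\item[(F1)] An infinite-dimensional factor with a faithful tracial state is of
type II$_1$.
\item[(F2)] The commutant of a factor of type II is a factor of type II.
\item[(F3)] The restriction of a factor to a nonzero closed invariant subspace
is an isomorphism onto a factor. In other words, a factor representation is
quasi-equivalent to each of its nonzero subrepresentations.
\end{itemize}

\section{Representations of type I}
\label{sec:I}

\subsection{Finitely many finite blocks give type I}

\begin{lemma}
\label{l:support}
For any $\Pi$ and any $T\in\A'$, the function $f=T\xi$ vanishes at every word
that disturbs an infinite block.
\end{lemma}

\begin{proof}
Like $\xi$, the vector $f$ is fixed by $\Sy_\Pi$. Let $A_a$ be infinite, and
let $x_i\ne a$ for some $i\in A_a$. There are infinitely many $j\in A_a$ with
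$x_j=a$. The corresponding words $(i\,j)x$ are distinct, and $f$ takes the
value $f(x)$ at each of them. Since $f\in l^2(X)$, this value is zero.
\end{proof}

\begin{theorem}
\label{th:I}
{\rm(a)} If $\Pi$ has finitely many finite blocks, then $I_\Pi$ is a finite sum
of irreducible representations, and hence is of type I.

{\rm(b)} For an arbitrary $\Pi$, the representation $I_\Pi$ is irreducible
exactly when $\Pi$ has at most one finite block.
\end{theorem}

\begin{proof}
(a) Let $E$ be the union of the finite blocks. By Lemma~\ref{l:support}, the
injective linear map $T\mapsto T\xi$ sends $\A'$ into the finite-dimensional
space $l^2(\Sy_E\xi)$. Thus the identity is a finite orthogonal sum of minimal
projections of $\A'$, and their ranges are irreducible.

(b) If there is at most one finite block, then $\Sy_E\xi=\{\xi\}$, so that
$\dim\A'=1$. If there are two finite blocks $A_a$ and $A_b$, then $\A'$
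contains the nonscalar operator $R_{ab}$.
\end{proof}

\subsection{Multiplicities of the irreducible components}

Let $\Pi$ be arbitrary, let $E$ be a union of finitely many finite blocks, and
let $\nu$ be the Young diagram formed by their sizes. Put $Y=\Sy_E\xi$. By
Young's rule (see \cite{Fulton}), the representation of the finite group
$\Sy_E$ in $l^2(Y)$ is
\begin{equation}
\label{young}
\bigoplus_{|\mu|=|E|,\ \mu\unrhd\nu}K_{\mu,\nu}\,\pi_\mu .
\end{equation}
Here $\pi_\mu$ is the irreducible representation with diagram $\mu$, the symbol
$\unrhd$ denotes the dominance order, and the Kostka numbers $K_{\mu,\nu}$
occurring in the sum are positive. Let $\B_E$ be the commutant of this
representation. The next lemma is a concrete form of induction in stages.

\begin{lemma}
\label{l:extend}
There is a unital $*$-homomorphism $S\mapsto\tilde S$ from $\B_E$ to $\A'$ such
that $\tilde S=S$ on $l^2(Y)$.
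\end{lemma}

\begin{proof}
Mark the letters whose blocks lie in $E$. Call two words equivalent if they
differ only by a rearrangement of the marked letters among their positions.
This relation is $\si$-invariant and $Y$ is the class of $\xi$, so the classes
are the translates $gY$. If $gY=Y$, then $g\xi\in Y$, so $g$ preserves every
block outside $E$. Such a $g$ acts on $Y$ as $g|_E\in\Sy_E$ does, and hence
commutes with $S$. We may therefore define $\tilde S$ on each $l^2(gY)$ as
$gSg^{-1}$, independently of the choice of $g$. The direct sum of these
operators has all the required properties.
\end{proof}

\begin{theorem}
\label{th:dec}
Let $\Pi$ have finitely many finite blocks, and let $E$ be the union of all of
them. Then $S\mapsto\tilde S$ is an isomorphism of $\B_E$ onto $\A'$, and
$$
I_\Pi=\bigoplus_{|\mu|=|E|,\ \mu\unrhd\nu}K_{\mu,\nu}\,\tilde\pi_\mu
$$
with pairwise nonequivalent irreducible representations $\tilde\pi_\mu$. If
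$P\in\B_E$ is the projection onto a copy of $\pi_\mu$, then $\tilde\pi_\mu$
acts in the range of $\tilde P$.
\end{theorem}

\begin{proof}
The map is injective because $\tilde S$ extends $S$. If $T\in\A'$, then
$T\xi\in l^2(Y)$ by Lemma~\ref{l:support}, so $T$ preserves $l^2(Y)$ and
restricts to some $S\in\B_E$. Since $\tilde S\xi=T\xi$, we get $\tilde S=T$.
A $*$-isomorphism preserves minimality and equivalence of projections, so it
turns (\ref{young}) into the stated decomposition.
\end{proof}

\section{Representations of type II}
\label{sec:II}

\subsection{Infinitely many blocks of one size give a factor of type II}

The finite sets $X_n=\sn\xi$, where $\sn=\Sy_{\{1,\ldots,n\}}$, increase and
exhaust $X$. Let $Q_n$ be the orthogonal projection onto $l^2(X_n)$.

\begin{lemma}
\label{l:trace}
For any $\Pi$, the formula $\tau(T)=(T\xi,\xi)$ defines a faithful tracial
state on $\A'$.
\end{lemma}

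\begin{proof}
The state is faithful because $\tau(T^*T)=\|T\xi\|^2$. For $T,U\in\A'$, the
operators $T_n=Q_nTQ_n$ and $U_n=Q_nUQ_n$ commute with $\sn$, which is
transitive on $X_n$. So the matrix of $T_nU_n$ in $l^2(X_n)$ has a constant
diagonal, and
$$
\tau(TU)=\lim_{n\to\infty}(TQ_nU\xi,\xi)
=\lim_{n\to\infty}\frac{\Tr(T_nU_n)}{|X_n|}.
$$
The right-hand side is symmetric in $T$ and $U$.
\end{proof}

\begin{theorem}
\label{th:II}
Suppose that $\Pi$ has infinitely many blocks of some finite size $s$.

{\rm(a)} The commutant $\A'$ is a factor of type II$_1$, and $I_\Pi$ is a
factor representation of type II.

{\rm(b)} Let $\nu$ be the diagram formed by the sizes of any finite family of
finite blocks. Then $I_\Pi$ is a finite sum of type II factor representations
indexed by the primary components of {\rm(\ref{young})}, that is, by the
diagrams $\mu\unrhd\nu$ with $|\mu|=|\nu|$. All the summands are
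quasi-equivalent.
\end{theorem}

\begin{proof}
(a) Let $Z$ belong to the center of $\A'$, and put $f=Z\xi$. To prove that $Z$
is scalar, it suffices to show that $f(x)=0$ for every word $x\ne\xi$. By
Lemma~\ref{l:support}, we may assume that $x$ disturbs only finite blocks; then
$x$ is a rearrangement of $\xi$ inside their union. Choose a position $p$ with
$x_p\ne\xi_p$, and put $a=x_p$. Then $A_a$ is one of the disturbed finite
blocks, and $p\notin A_a$.

Let $\varepsilon>0$. Only finitely many words $z$ satisfy $|f(z)|>\varepsilon$,
and each word disturbs finitely many blocks. Hence there is a block $A_b$ of
size $s$ that is disturbed neither by these words nor by $x$. In particular,
$b\ne a$ and $p\notin A_b$. Choose $q\in A_b$ and put $y=(p\,q)x$, so that
$y_p=b$ and $y_q=a$.

Since $Z$ commutes both with $R_{ab}$ and with the group,
$$
R_{ab}f=ZR_{ab}\xi=\sum_{i\in A_a,\ j\in A_b}(i\,j)f .
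$$
Taking the scalar product with $y$ and using $R_{ab}^*=R_{ab}$, we obtain
\begin{equation}
\label{key}
\sum_{i,j:\ y_i=a,\ y_j=b}f\bigl((i\,j)y\bigr)
=\sum_{i\in A_a,\ j\in A_b}f\bigl((i\,j)y\bigr).
\end{equation}
Each side has $s|A_a|$ terms. The transposition $(p\,q)$ occurs once on the
left, where it contributes $f(x)$. It does not occur on the right, because
$p\notin A_a\cup A_b$.

Any other transposition fixes $q$ or $p$. The resulting word thus has the
letter $a$ at $q\in A_b$, or has one of its $s$ letters $b$ at $p\notin A_b$.
In both cases it disturbs $A_b$, so the corresponding term is at most
$\varepsilon$ in absolute value. Therefore $|f(x)|\le2s|A_a|\varepsilon$. Since
$a$ was chosen before $\varepsilon$, it follows that $f(x)=0$.

Thus $\A'$ is a factor. It contains infinitely many linearly independent
exchange operators, so it is of type II$_1$ by Lemma~\ref{l:trace} and (F1).
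By (F2), $\A$ is a factor of type~II.

(b) Let $E$ be the union of the given blocks. Lemma~\ref{l:extend} sends the
projections onto the primary components of (\ref{young}) to nonzero, mutually
orthogonal projections in $\A'$ whose sum is the identity. Apply (a) and (F3)
to their ranges.
\end{proof}

\noindent{\bf Remark 1.}
The criterion for Hecke algebras in \cite[Sec.~1.3]{Morando} requires every
nontrivial coset to have infinitely many conjugates under the normalizer of the
subgroup. The normalizer of $\Sy_\Pi$ permutes the blocks and preserves their
sizes. So this condition fails as soon as $\Pi$ has two finite blocks whose
sizes occur finitely often: consider a transposition between these blocks. The
operators $R_{ab}$, on the other hand, also connect blocks of different sizes.

\medskip\noindent{\bf Remark 2.}
Small partitions in which every finite size occurs finitely often are covered
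neither by \cite[Theorem~3]{TV} nor by Theorem~\ref{th:II}.

\subsection{Example: a finite Young subgroup and the original criterion}
\label{sec:example}

In \cite[Theorem~3]{TV}, the finite blocks whose sizes occur finitely often are
assumed to be finite in number, and $\nu$ is the diagram of their sizes. That
theorem makes three assertions: (a) $I_\Pi$ is of type~II; (b) it is a factor
if and only if $\nu$ has at most one row; (c) it is a sum of type~II factor
representations indexed by $\mu\unrhd\nu$, which is called there the central
decomposition. Theorem~\ref{th:II} contains (a), the ``if'' part of (b), and
the decomposition in (c). The ``only if'' part of (b) and the centrality of the
decomposition are false.

Indeed, take
$$
\Pi=(\{1,2\},\{3,4\},\{5\},\{6\},\{7\},\ldots),\qquad \nu=(2,2).
$$
The group $\Sy_\Pi$ is finite, so $I_\Pi$ is the subrepresentation of the left
regular representation in the functions invariant under right translations by
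$\Sy_\Pi$. All nontrivial conjugacy classes of $\si$ are infinite, so the
regular representation is a factor \cite{MvN}. By (F3), so is $I_\Pi$, although
$\nu$ has two rows.

The discrepancy comes from the tensor product formula for $\A'$ in \cite{TV}.
It omits the operators $R_{ab}$ for which the size of $A_a$ occurs finitely
often and that of $A_b$ infinitely often.

\section{Two examples of spectral measures}
\label{sec:spectral}

We recall some standard facts (see \cite{VO}). For a standard Young tableau $u$
of shape $\la$ with $n$ cells, let $e_u$ be the unit Gelfand--Tsetlin vector in
$\pi_\la$. The corresponding projection in the group algebra is
\begin{equation}
\label{Pu}
P_u=\frac{\dim\la}{n!}\sum_{g\in\sn}\varphi_u(g^{-1})\,g,
\qquad\mbox{where }\varphi_u(g)=(\pi_\la(g)e_u,e_u).
\end{equation}
If $u$ is an initial segment of a tableau $w$, then $\varphi_w=\varphi_u$ on
$\sn$. The projection $P_u$ is the orthogonal sum of the $P_w$ over the
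extensions $w$ of $u$ by one cell. For such $w$, the Jucys--Murphy element
$J_{n+1}=\sum_{i\le n}(i\ \,n{+}1)$ satisfies $J_{n+1}P_w=c(w)P_w$, where
$c(w)$ is the content (column minus row) of the new cell.

We regard an infinite tableau as a sequence of diagrams $t=(t_1,t_2,\ldots)$,
and write $C_u$ for the set of infinite tableaux that begin with $u$. The
{\it spectral measure} $M$ of $\xi$ is defined by $M(C_u)=\|P_u\xi\|^2$.

\subsection{Partitions with two blocks}

\begin{theorem}[\cite{VT}, {\cite[Theorem~5]{TV}}]
Let $\Pi$ have two blocks, and let $r_n$ be the number of $i\le n$ with
$\xi_i=\xi_{n+1}$. Then $M$ is a Markov measure on tableaux with at most two
rows, and
\begin{align*}
\Prob\bigl((n-k,k),(n-k+1,k)\bigr)&=\frac{r_n-k+1}{n-2k+1},\\
\Prob\bigl((n-k,k),(n-k,k+1)\bigr)&=\frac{n-r_n-k}{n-2k+1}.
\end{align*}
\end{theorem}

\begin{proof}
Let $x\in X_n$ and $i\le n$. The word $(i\ \,n{+}1)x$ equals $x$ if
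$x_i=\xi_{n+1}$, and lies outside $X_n$ otherwise. Hence
$Q_nJ_{n+1}Q_n=r_nQ_n$. For a tableau $u$ with $n$ cells, we have
$P_u\xi\in l^2(X_n)$, and so
$$
r_nM(C_u)=(J_{n+1}P_u\xi,P_u\xi)=\sum_w c(w)M(C_w),
$$
where $w$ runs over the extensions of $u$ by one cell. Thus, given the whole
past $u$, the expected content of the next cell is $r_n$.

By Young's rule, only diagrams with at most two rows occur in the spaces
$l^2(X_n)$. If $u$ has shape $(n-k,k)$, the next cell therefore has content
$n-k$ (first row) or $k-1$ (second row). The conditional probability $\theta$
of the first row satisfies $\theta(n-k)+(1-\theta)(k-1)=r_n$. This gives the
stated values. They depend on $u$ only through its shape, so $M$ is Markov.
\end{proof}

\noindent{\bf Remark.}
The proof in \cite{VT} decomposes tensors explicitly. The same probabilities
are squares of Clebsch--Gordan coefficients for $SU(2)$; cf.~\cite{HS}. The
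idea of obtaining moments of a transition measure from a Jucys--Murphy element
is due to Biane \cite{Biane}.

\subsection{Finite Young subgroups}

Suppose that $\Sy_\Pi\subset\sn$, and let $\nu$ be the diagram formed by the
sizes of the blocks contained in $\{1,\ldots,n\}$. Let $\Pl$ be the Plancherel
measure: $\Pl(C_w)=\dim\la/N!$ for a tableau $w$ of shape $\la$ with $N$ cells.

\begin{proposition}[cf.~{\cite[Proposition~5]{TV}}]
For every tableau $u$ with $n$ cells, the measure $M$ has the constant density
$\sum_{h\in\Sy_\Pi}\varphi_u(h)$ with respect to $\Pl$ on $C_u$. The sequence
$(t_n,t_{n+1},\ldots)$ has the same law under $M$ as under
$$
\sum_{|\mu|=n,\ \mu\unrhd\nu}
\frac{K_{\mu,\nu}\dim\mu\,\prod_i\nu_i!}{n!}\;\Pl(\,\cdot\mid t_n=\mu).
$$
\end{proposition}

\begin{proof}
The function $g\mapsto(g\xi,\xi)$ is the indicator of $\Sy_\Pi$. So for any
finite tableau $w$ beginning with $u$, formula (\ref{Pu}) gives
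$$
M(C_w)=(P_w\xi,\xi)=\Pl(C_w)\sum_{h\in\Sy_\Pi}\varphi_u(h).
$$
Under $\Pl$, given $t_n=\mu$ and all later diagrams, the initial segment $u$ is
uniformly distributed. The sum of $\varphi_u$ over the tableaux of shape $\mu$
is the character of $\pi_\mu$. By Frobenius reciprocity and Young's rule, the
average of the density over $u$ is therefore
$K_{\mu,\nu}|\Sy_\Pi|/\dim\mu$. Multiplying by
$\Pl(t_n=\mu)=(\dim\mu)^2/n!$ gives the stated weights.
\end{proof}

\end{document}
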